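\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{stat}{}[section]
\newenvironment{lemma}{\begin{stat}{\bf Lemma.}}{\end{stat}}
\newenvironment{theorem}{\begin{stat}{\bf Theorem.}}{\end{stat}}
\newenvironment{proposition}{\begin{stat}{\bf Proposition.}}{\end{stat}}
\newenvironment{corollary}{\begin{stat}{\bf Corollary.}}{\end{stat}}
\newenvironment{question}{\begin{stat}{\bf Question.}}{\end{stat}}
\newenvironment{definition}{\begin{stat}{\bf Definition.}}{\end{stat}}
\newenvironment{remark}{\begin{stat}{\bf Remark.}\rm}{\end{stat}}
\newenvironment{example}{\begin{stat}{\bf Example.}\rm}{\end{stat}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

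\title{Images of projective spaces in smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth complex projective hypersurface of degree $d$, and let $V\subset Y$ be a subvariety of codimension $c$ that is swept out by images of $\PP^k$. We show that $(d-1)(k-c)\le \dim V$. It follows that the classical bound $2k\le\dim Y$ for linear subspaces extends to all non-constant morphisms $\PP^k\to Y$ exactly when $d\ge k+2$. The same method bounds the singular locus of the pull-back of $Y$ under an arbitrary endomorphism of the projective space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $Y\subset\PP^{n+1}$ be a smooth complex hypersurface of degree $d\ge2$, and let $W$ be a projective manifold. We say that a subvariety $V\subset Y$ is swept out by images of $W$ if there are a variety $B$ and a dominant morphism
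$$
F\colon W\times B\to V
$$
such that each $F(\cdot,b)$ is generically finite onto its image. The variety $B$ may be a point.
The simplest example is a linear subspace $\PP^k\subset Y$, and it is classical that in this case
\begin{equation}\label{eq:half}
2k\le n,
\end{equation}
cf.\ \cite[Cor.~6.26]{EH16}. The proof uses that a linear space has very few equations, so it says nothing about the image of a non-linear morphism $\PP^k\to Y$, which can be very singular and of arbitrarily large degree. The plane conic shows that \eqref{eq:half} can fail.

\begin{question}\label{question}
Let $k\ge1$.
\begin{enumerate}[(a)]
\item For which degrees $d$ does \eqref{eq:half} hold for every non-constant morphism from $\PP^k$ to a smooth hypersurface of degree $d$ and dimension $n$?
\item For which degrees $d$ can a smooth hypersurface of dimension $n$ be swept out by images of $\PP^k$?
\end{enumerate}
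\end{question}

We have not seen the question stated in this generality, but several of its special cases have a long history. The case $k=n$ is part of the problem of Remmert and Van de Ven, solved by Lazarsfeld \cite{Laz84}: there is no surjective morphism $\PP^n\to Y$. For $k=n-1\ge2$ Sheppard proved that $d\le n$ \cite[Prop.~2.4]{She03a}, and he classified the morphisms from $\PP^2$ to a smooth cubic threefold that are given by cubic forms \cite{She03b}. The corresponding problem for Grassmannians goes back to Tango \cite{Tan76}.

The interest in (b) comes from the expectation that Fano hypersurfaces of large degree are not unirational, and not even covered by rational surfaces. Beheshti and Starr \cite{BS08} ruled out del Pezzo surfaces when $d=n+1$. Beheshti \cite{Beh12} showed that the sweeping components of the space of smooth rational curves are not uniruled when $\frac n2+1\le d\le n-2$, and Beheshti and Riedl \cite{BR21} ruled out any fixed family of rational surfaces when $Y$ is very general, $n$ is large and $d$ is close to $n$. In the opposite range, where $d$ is small compared to $n$, the spaces of morphisms $\PP^k\to Y$ have recently been studied by Mishra \cite{Mis26}.

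We prove an inequality that holds for every smooth hypersurface, every $k$ and every codimension.

\begin{theorem}\label{thm:main}
Let $Y\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\ge2$, and let $V\subset Y$ be a subvariety of codimension $c$.
\begin{enumerate}[(i)]
\item If $V$ is swept out by images of $\PP^k$, then
$$
(d-1)(k-c)\le\dim V.
$$
\item Let $W$ be a projective manifold of dimension $k$ on which a connected linear algebraic group acts with a dense orbit. If $V$ is swept out by images of $W$, then
$$
(d-1)(k-c)\le\dim V+1.
$$
\end{enumerate}
\end{theorem}

Taking for $V$ a single image we obtain a complete answer to Question \ref{question}(a):

\begin{corollary}\label{cor:single}
For $k\ge1$ and $d\ge2$, let $n(k,d)$ be the least dimension of a smooth hypersurface of degree $d$ that receives a non-constant morphism from $\PP^k$. Then
$$
2k-\Big\lfloor\frac{k}{d-1}\Big\rfloor\ \le\ n(k,d)\ \le\ 2k-\Big\lfloor\frac{k+1}{d}\Big\rfloor .
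$$
In particular $n(k,d)=2k$ if and only if $d\ge k+2$.
\end{corollary}

Taking $V=Y$ we answer Question \ref{question}(b) for all but at most two values of $d$:

\begin{corollary}\label{cor:cover}
Let $k\ge2$. If a smooth hypersurface of dimension $n$ and degree $d\ge 2$ is swept out by images of $\PP^k$, then $d\le\frac nk+1$. Conversely, if $d\le\frac{n+2}k-1$, the Fermat hypersurface is swept out by images of $\PP^k$.
\end{corollary}

We also get a quantitative form of Lazarsfeld's theorem for hypersurfaces.

\begin{corollary}\label{cor:unirational}
Let $Y\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\ge3$. The indeterminacy locus of any dominant rational map $\PP^M\dashrightarrow Y$ has codimension at most $1+\frac n{d-1}$.
\end{corollary}

The estimate behind these statements also gives a Bertini theorem in which nothing is assumed to be general.

\begin{theorem}\label{thm:pullback}
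Let $Y\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\ge2$, and let $f\colon\PP^{n+1}\to\PP^{n+1}$ be a non-constant morphism. If the singular locus of the divisor $f^*Y$ contains a subvariety of dimension $k$, then
$$
(d-1)(2k-n)\le k.
$$
In particular this singular locus has dimension at most $\frac{2n}3$ if $d\ge3$, and at most $\frac n2$ if $2d>n+3$.
\end{theorem}

Thus $f^*Y$ is normal as soon as $d\ge3$ and $n\ge4$. Sheppard's theorem \cite[Thm.~2]{She03a} gives that $f^*Y$ is integral when $Y$ is of general type and $n\ge3$. In positive characteristic even irreducibility fails, and this gives a negative answer there to a question of Sheppard on separable morphisms (Proposition \ref{prop:charp}).

Let us say what is not proved. The two bounds in Corollary \ref{cor:single} differ by at most one when $d^2>k$, but we do not determine $n(k,d)$ in all cases. For $d\ge3$ the first undecided case is that of morphisms from $\PP^4$ to a cubic sixfold. For quadrics our inequalities give no restriction on $k$.

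\subsection{Strategy of proof}

Let $G$ be an equation of $Y$, and let $\varphi=(\varphi_0,\dots,\varphi_{n+1})$ be forms of degree $m$ that define a morphism $\PP^k\to Y$. The forms $g_i=\frac{\partial G}{\partial y_i}(\varphi)$ have degree $m(d-1)$ and no common zero. Differentiating the identity $G(\varphi)=0$, with respect to the coordinates of $\PP^k$ and to the parameters of the family, produces $\dim V+1$ independent relations between the $g_i$. All of them have degree at most $m$.

The exactness of the Koszul complex in high degrees shows that large minors of a matrix of relations lie in the ideal $I$ generated by the $g_i$. This principle is familiar from the Hilbert--Burch theorem and the work of Buchsbaum and Eisenbud \cite{BE74}; see \cite{EFHM23} for a comparison of an ideal with its Fitting ideals. Related arguments with the conormal sequence or the gradient map appear in \cite[Prop.~2.4]{She03a}, in \cite{BS08,Beh12} and in Yu's proof of the de Jong--Debarre conjecture \cite{Yu26}.

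The inclusion in $I$ suffices when $k=c+1$. For larger $k$ we need to know that each additional relation pushes the minors into one more power of $I$ (Lemma \ref{lem:divisibility}). Our minors then lie in $I^{k-c}$, and Theorem \ref{thm:main}(i) follows by comparing degrees. For the other statements the relevant ring need not be Cohen--Macaulay, so we take coefficients in one of Hochster's big Cohen--Macaulay modules \cite{Hoc75}.

\section{Notations and basic results}

The ground field is $\C$, except in Proposition \ref{prop:charp}. Varieties are irreducible and reduced, and hypersurfaces have positive dimension. A graded domain is a finitely generated integral $\C$-algebra $R=\bigoplus_{i\ge0}R_i$ with $R_0=\C$; we write $R_+$ for its irrelevant ideal. The affine cone over a projective variety $V$ is denoted by $\widehat V$. For a form $G\in\C[y_0,\dots,y_{n+1}]$ we set $\nabla G=(\frac{\partial G}{\partial y_0},\dots,\frac{\partial G}{\partial y_{n+1}})$.

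\begin{definition}
Let $R$ be a ring, and let $g=(g_1,\dots,g_N)\in R^N$. A syzygy of $g$ is an element $z\in R^N$ such that $g(z):=\sum_i g_iz_i=0$. If $R$ is graded, we say that $z$ has degree $a$ if all its entries are in $R_a$.
\end{definition}

Families of morphisms are a source of syzygies:

\begin{lemma}\label{lem:family}
Let $Y=\{G=0\}\subset\PP^{n+1}$ be a smooth hypersurface. Let $W$ be a projective manifold with $H^1(W,\cO_W)=0$, let $B$ be a variety, and let $F\colon W\times B\to Y$ be a morphism. After replacing $B$ by a smooth dense open subset, there are a line bundle $L$ on $W$ and a morphism
$$
B\to H^0(W,L)^{n+2},\qquad b\mapsto\varphi_b,
$$
such that for every $b\in B$ the following holds:
\begin{enumerate}[(1)]
\item the entries of $\varphi_b$ have no common zero and define $F(\cdot,b)$;
\item the entries of $\nabla G(\varphi_b)$ have no common zero;
\item the vector $\varphi_b$ and its first derivatives with respect to local coordinates on $B$ are syzygies of $\nabla G(\varphi_b)$.
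\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[III, Ex.~12.6]{Har77} we have $\Pic(W\times B)=\Pic W\times\Pic B$. So after shrinking $B$ the line bundle $F^*\cO_Y(1)$ is the pull-back of a line bundle $L$ on $W$. The sections $F^*y_i\in H^0(W,L)\otimes\cO(B)$ define $\varphi_b$ and satisfy (1). Since $Y$ is smooth, $\nabla G$ vanishes only at the origin, which gives (2). Finally (3) follows from Euler's formula and from differentiating the identity $G(\varphi_b)=0$.
\end{proof}

The next lemma will be used to construct examples.

\begin{lemma}\label{lem:bertini}
Let $G_0(y)$ be a form of degree $d\ge2$ whose critical locus in affine space has dimension $\sigma$. For general forms $Q_1,\dots,Q_\sigma$ of degree $d-1$ in $y$ and $\sigma$ new variables $u_1,\dots,u_\sigma$, the only critical point of
$$
G=G_0+u_1Q_1+\dots+u_\sigma Q_\sigma
$$
is the origin.
\end{lemma}

\begin{proof}
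The linear system spanned by $G_0$ and the forms $u_iQ$ has no base point outside $\{u=0\}$. By Bertini's theorem all the critical points of $G$ lie in $\{u=0\}$. Such a point is a critical point of $G_0$ at which the $\sigma$ general forms $Q_i(y,0)$ vanish, so it is the origin.
\end{proof}

\section{Commutative algebra}

Let $A$ be a ring, let $M$ be an $A$-module, and let $g\in A^N$. We view $g$ as a linear form on $A^N$. The Koszul complex $K_\bullet(g;M)$ has terms $K_i=\bigwedge^iA^N\otimes M$, and its differential $\partial$ is the contraction with $g$. We denote its homology by $H_i(g;M)$. A sequence $x_1,\dots,x_w$ is $M$-regular if each $x_i$ is a non-zero-divisor on $M/(x_1,\dots,x_{i-1})M$ and $M\ne(x_1,\dots,x_w)M$. In the following two standard results the module $M$ need not be finitely generated.

\begin{lemma}\label{lem:depth} \cite[Thm.~1.6.16]{BH98}
If the ideal $(g_1,\dots,g_N)$ contains an $M$-regular sequence of length $w$, then $H_i(g;M)=0$ for all $i>N-w$.
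\end{lemma}

\begin{theorem}\label{thm:hochster} \cite{Hoc75}, \cite[Thm.~8.4.2]{BH98}
Let $A$ be a noetherian local ring containing a field, and let $x_1,\dots,x_w$ be a system of parameters. Then there exists an $A$-module $M$ such that $x_1,\dots,x_w$ is $M$-regular.
\end{theorem}

To return from $M$ to $A$ we use an argument from Hochster's theory of solid closure \cite{Hoc94}, which we recall.

\begin{lemma}\label{lem:solid}
In the situation of Theorem \ref{thm:hochster}, assume that $A$ is a complete local $\C$-algebra with residue field $\C$, and that $A$ is a domain. Then there exists a non-zero $A$-linear map $\theta\colon M\to A$.
\end{lemma}

\begin{proof}
The ring $A$ is a finite extension of $P=\C[[x_1,\dots,x_w]]$. The local cohomology module $E=H^w_{(x)}(P)$ is the injective hull of the residue field of $P$, and $\Hom_P(E,E)=P$. Since the sequence is $M$-regular, the non-zero module $M/(x)M$ embeds in $H^w_{(x)}(M)=M\otimes_PE$. Therefore
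$$
0\ne\Hom_P(M\otimes_PE,E)=\Hom_P(M,P)=\Hom_A\big(M,\Hom_P(A,P)\big).
$$
The $A$-module $\Hom_P(A,P)$ is finitely generated, torsion-free and of rank one, so it embeds in $A$.
\end{proof}

\section{A divisibility lemma for syzygies}

This section contains the degree estimate on which all our upper bounds rest. For $r=\kappa+1$ the next lemma only says that a Koszul cycle is a boundary. We know no published reference for the higher powers, so we give a proof.

\begin{lemma}\label{lem:divisibility}
Let $A$ be a ring, let $M$ be an $A$-module, and let $I\subset A$ be the ideal generated by the entries of $g\in A^N$. Let $\kappa\ge0$ be an integer such that $H_i(g;M)=0$ for all $i>\kappa$. Let $z_1,\dots,z_r\in A^N$ be syzygies of $g$, where $r>\kappa$. Then every $r\times r$ minor $\Delta$ of the matrix $(z_1,\dots,z_r)$ satisfies
$$
\Delta M\subset I^{r-\kappa}M.
$$
\end{lemma}

\begin{proof}
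Fix $u\in M$. For a subset $S=\{s_1<\dots<s_p\}$ of $\{1,\dots,r\}$ we set
$$
z_S=z_{s_1}\wedge\dots\wedge z_{s_p}\otimes u\in K_p.
$$
The coordinates of $z_{\{1,\dots,r\}}$ are the elements $\Delta u$, so we have to show that $z_{\{1,\dots,r\}}\in I^{r-\kappa}K_r$.

Let $\xi=(\xi_1,\dots,\xi_N)$ be indeterminates. We extend $\partial$ linearly to $K_\bullet[\xi]$, and we denote by $\iota$ the contraction with the linear form $\xi$. Thus
$$
\iota^2=0,\qquad \partial\iota=-\iota\partial .
$$
For a family $\beta=(\beta_S)_{|S|\ge p}$ of elements of $K_\bullet[\xi]$ we define a family $\delta\beta$, indexed by the subsets with $|S|\ge p+1$, by
$$
(\delta\beta)_S=\sum_{i=1}^{|S|}(-1)^{i-1}\xi(z_{s_i})\,\beta_{S\setminus\{s_i\}} .
$$
We have $\delta^2=0$, and $\delta$ commutes with $\partial$ and $\iota$, which act on each member of a family. Hence
\begin{equation}\label{eq:identities}
\partial(\delta+\iota)=(\delta-\iota)\partial,\qquad(\delta-\iota)(\delta+\iota)=0 .
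\end{equation}

We claim that for $1\le j\le r-\kappa$ there is a family $\gamma=(\gamma_S)_{|S|\ge\kappa+j}$, with $\gamma_S\in K_{|S|}[\xi]$ homogeneous of degree $j-1$ in $\xi$, such that
\begin{enumerate}[(1)]
\item $\partial\gamma_S=0$ for $|S|\ge\kappa+j$;
\item $(\delta\gamma)_S=\iota\gamma_S$ for $|S|\ge\kappa+j+1$;
\item the substitution $\xi=g$ sends $\gamma_S$ to $z_S$.
\end{enumerate}

{\em Start of the induction.}
For $j=1$ take $\gamma_S=z_S$. Then (1) holds because the $z_i$ are syzygies, and (2) is the Leibniz rule for $\iota$.

{\em Induction step.}
Let $\gamma$ be a family for the index $j$. By (1), the coefficient in $\gamma_S$ of each monomial in $\xi$ is a Koszul cycle of homological degree $|S|>\kappa$, hence a boundary. So we can write
\begin{equation}\label{eq:lift}
\gamma_S=\partial\beta_S\qquad\text{for }|S|\ge\kappa+j,
\end{equation}
with $\beta_S\in K_{|S|+1}[\xi]$ homogeneous of degree $j-1$ in $\xi$. Set $\gamma'=(\delta+\iota)\beta$. This family is defined for $|S|\ge\kappa+j+1$, and $\gamma'_S\in K_{|S|}[\xi]$ has degree $j$ in $\xi$. By \eqref{eq:identities} and (2) we have
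$$
\partial\gamma'=(\delta-\iota)\gamma=0,
$$
and the second identity in \eqref{eq:identities} gives $(\delta\gamma')_S=\iota\gamma'_S$ for $|S|\ge\kappa+j+2$. Under the substitution $\xi=g$ the operator $\iota$ becomes $\partial$, and $\delta$ becomes zero since $g(z_i)=0$. Thus
$$
\gamma'_S|_{\xi=g}=\partial\beta_S|_{\xi=g}=\gamma_S|_{\xi=g}=z_S .
$$
This proves the claim.

{\em Conclusion.}
Take $j=r-\kappa$ and $S=\{1,\dots,r\}$, and choose $\beta_S$ as in \eqref{eq:lift}. Since $\beta_S$ has degree $j-1$ in $\xi$ we have $\beta_S|_{\xi=g}\in I^{j-1}K_{r+1}$. Therefore $z_S=\partial(\beta_S|_{\xi=g})\in I^jK_r$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $R$ be a graded domain of dimension $w\ge1$. Let $g_1,\dots,g_N\in R_e$, with $e>0$, generate an $R_+$-primary ideal. Let $z_1,\dots,z_r$ be syzygies of $g$ of degrees $a_1,\dots,a_r$ that are linearly independent over $R$. Then
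$$
a_1+\dots+a_r\ \ge\ (r+w-N)\,e .
$$
\end{proposition}

\begin{proof}
Set $j=r+w-N$. Since $a_i\ge0$ we may assume that $j>0$. Choose a non-zero $r\times r$ minor $\Delta$ of $(z_1,\dots,z_r)$. It is homogeneous of degree $a_1+\dots+a_r$.

Let $A=\prod_{i\ge0}R_i$ be the completion of $R$ at $R_+$. For $0\ne h\in A$ let $\ord h$ be the least degree of a non-zero homogeneous component of $h$. As $R$ is a domain, the function $\ord$ is additive on products, and $A$ is a domain. The ideal $I=(g_1,\dots,g_N)A$ is primary to the maximal ideal, so $N\ge w$ and $I$ contains a system of parameters. Let $M$ be a module as in Theorem \ref{thm:hochster} for this system of parameters.

By Lemma \ref{lem:depth} we can apply Lemma \ref{lem:divisibility} with $\kappa=N-w$. We obtain $\Delta M\subset I^jM$, and hence $\Delta^tM\subset I^{jt}M$ for all $t\ge1$. By Lemma \ref{lem:solid} there are an $A$-linear map $\theta\colon M\to A$ and an element $u\in M$ with $\theta(u)\ne0$. Then $\Delta^t\theta(u)\in I^{jt}$, so
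$$
t\deg\Delta+\ord\theta(u)\ge tje .
$$
Dividing by $t$ and letting $t$ go to infinity gives $\deg\Delta\ge je$.
\end{proof}

\begin{remark}
If $R$ is Cohen--Macaulay one can take $M=R$ and gets $\Delta\in(g_1,\dots,g_N)^j$ directly. Thus Theorem \ref{thm:main}(i) and its corollaries do not depend on Theorem \ref{thm:hochster}.
\end{remark}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $k\ge1$. Let $G$ be an equation of $Y$, and set $v=\dim V=n-c$. In both cases we apply Proposition \ref{prop:key} with $N=n+2$, $w=k+1$ and $r=v+1$, so that
$$
r+w-N=k-c .
$$

{\em Proof of (i).}
Let $F\colon\PP^k\times B\to V$ be a family that sweeps out $V$, and let $\varphi_b$ be as in Lemma \ref{lem:family}. Its entries are forms of some degree $m\ge1$ in $R=\C[x_0,\dots,x_k]$. The morphism
$$
\Phi\colon\C^{k+1}\times B\to\widehat V,\qquad(x,b)\mapsto\varphi_b(x)
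$$
is dominant, and each $\Phi(\cdot,b)$ is finite. Since we are in characteristic zero, at a general point $(x,b)$ the differential of $\Phi$ has rank $v+1$ and the $k+1$ vectors $\frac{\partial\varphi_b}{\partial x_i}(x)$ are independent. Fix such a point and set $g=\nabla G(\varphi_b)$. By Lemma \ref{lem:family} the entries of $g$, which have degree $m(d-1)$, generate an $R_+$-primary ideal.

Differentiating $G(\varphi_b)=0$ shows that the vectors $\frac{\partial\varphi_b}{\partial x_i}$ are syzygies of $g$ of degree $m-1$. We can add to them $v-k$ derivatives of $\varphi_b$ along $B$ in such a way that the $v+1$ vectors are independent at $x$, and thus independent over $R$. By Lemma \ref{lem:family} the new vectors are syzygies of degree $m$. Proposition \ref{prop:key} gives
$$
(k+1)(m-1)+(v-k)m\ \ge\ (k-c)\,m(d-1),
$$
that is,
\begin{equation}\label{eq:refined}
(d-1)(k-c)\ \le\ v+1-\frac{k+1}m .
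\end{equation}
The left hand side is an integer smaller than $v+1$, so it is at most $v$.

{\em Proof of (ii).}
Let $\Gamma$ be the group acting on $W$, and let $x\in W$ be a point of the dense orbit. The manifold $W$ is dominated by $\Gamma$, so it is unirational and $H^1(W,\cO_W)=0$. Let $F\colon W\times B\to V$ be a family that sweeps out $V$. We replace $B$ by $\Gamma\times B$ and $F$ by $(x',\gamma,b)\mapsto F(\gamma x',b)$. After this change the morphism $b\mapsto F(x,b)$ dominates $V$.

Let $L$ and $\varphi_b$ be as in Lemma \ref{lem:family}, and identify the fibre $L_x$ with $\C$. The morphism
$$
\C^*\times B\to\widehat V,\qquad(t,b)\mapsto t\,\varphi_b(x)
$$
is dominant. So for general $b$ we find, among $\varphi_b$ and its first derivatives along $B$, a set of $v+1$ vectors whose values at $x$ are independent.

Let $R\subset\bigoplus_iH^0(W,L^{\otimes i})$ be the subalgebra generated by $H^0(W,L)$. Then $\Proj R$ is the image of $W$ under the morphism defined by $|L|$. The generically finite morphism $F(\cdot,b)$ factors through it, so $R$ is a graded domain of dimension $k+1$. The entries of $g=\nabla G(\varphi_b)$ lie in $R_{d-1}$ and have no common zero on $\Proj R$. The $v+1$ vectors above are independent syzygies of $g$ of degree one. Proposition \ref{prop:key} gives $v+1\ge(k-c)(d-1)$.
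\end{proof}

\begin{remark}
For $m=1$ the inequality \eqref{eq:refined} reads $(d-1)(k-c)\le\dim V-k$. If $V$ is a single linear space this is \eqref{eq:half}. For $k=1$ and $V=Y$ it is the classical condition $d\le n$ for $Y$ to be covered by lines.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:unirational}]
The map is given by forms of positive degree without common factor, and its indeterminacy locus $Z$ is their common zero set. Let $k+1$ be the codimension of $Z$, with $k=M$ if $Z$ is empty. A general linear embedding $\PP^k\to\PP^M$ misses $Z$, so its composition with the map is a finite morphism $\PP^k\to Y$. These morphisms sweep out $Y$. Hence $(d-1)k\le n$ by Theorem \ref{thm:main}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pullback}]
Let $f$ be given by a vector $\varphi$ of forms of degree $m\ge1$ in $x_0,\dots,x_{n+1}$, so that $f^*Y$ has equation $G(\varphi)$. Let $Z$ be a subvariety of dimension $k$ of its singular locus. The homogeneous coordinate ring $R$ of $Z$ is a graded domain of dimension $k+1$. The entries of $g=\nabla G(\varphi)$ have degree $m(d-1)$ and generate an $R_+$-primary ideal of $R$.

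All the partial derivatives of $G(\varphi)$ vanish on $Z$. By the chain rule this means that the vectors $\frac{\partial\varphi}{\partial x_i}$ are syzygies of $g$ over $R$; they have degree $m-1$. The restriction of $\varphi$ to $\widehat Z$ is finite, so it is an immersion at a general point. Thus $k+1$ of these syzygies are independent over $R$. Proposition \ref{prop:key}, with $N=n+2$ and $r=w=k+1$, gives
$$
(k+1)(m-1)\ \ge\ (2k-n)\,m(d-1).
$$
Hence $(d-1)(2k-n)<k+1$, as claimed.

If $d\ge3$ and $2k>n$ we get $2(2k-n)\le k$, so $3k\le2n$. Finally assume that the singular locus has dimension greater than $\frac n2$. Then we can take $k=\lfloor\frac n2\rfloor+1$. We obtain $d-1\le\frac{n+1}2$ if $n$ is odd and $2(d-1)\le\frac n2+1$ if $n$ is even. In both cases $2d\le n+3$.
\end{proof}

\section{Sharp examples and a question of Sheppard}

The first example is built from a well-known toric quotient of the projective space, cf.\ \cite[Sect.~2]{Mal22}.

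\begin{example}\label{ex:toric}
Let $d\ge2$ and $k\ge1$, and let $s\ge0$ be an integer such that $sd\le k+1$. We construct a smooth hypersurface of degree $d$ and dimension $2k-s$ that receives a non-constant morphism from $\PP^k$.

The critical locus of $G_0=y_1\cdots y_d-y_0^d$ consists of the points where $y_0$ and two of the other coordinates vanish, so it has dimension $d-2$. By Lemma \ref{lem:bertini} there is a form $G_1(y,u)$ in $2d-1$ variables, with no critical point other than the origin, such that $G_1(y,0)=G_0$. It vanishes on the image of the finite map
$$
\C^d\to\C^{2d-1},\qquad y_0=x_1\cdots x_d,\quad y_i=x_i^d,\quad u=0 .
$$
Similarly $G_2=y^d-y'^d$ vanishes on the image of $\C\to\C^2$, $x\mapsto(x^d,x^d)$.

Let $G$ be the sum of $s$ copies of $G_1$ and $k+1-sd$ copies of $G_2$ in disjoint sets of variables. The number of variables is
$$
s(2d-1)+2(k+1-sd)=2k-s+2,
$$
and the only critical point of $G$ is the origin. The product of the maps above is a finite map on $\C^{k+1}$ given by forms of degree $d$. It induces the required morphism $\PP^k\to\{G=0\}$.
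\end{example}

\begin{proof}[Proof of Corollary \ref{cor:single}]
A non-constant morphism $\PP^k\to Y$ is finite, so its image $V$ has dimension $k$ and codimension $n-k$. Theorem \ref{thm:main}(i) gives $(d-1)(2k-n)\le k$, which is the lower bound. The upper bound is Example \ref{ex:toric} with $s=\lfloor\frac{k+1}d\rfloor$. If $d\ge k+2$ both bounds are equal to $2k$. If $d\le k+1$ the upper bound is at most $2k-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
The first statement is the case $c=0$ of Theorem \ref{thm:main}(i). For the second one assume that $n+2\ge k(d+1)$. We split the variables into $k$ blocks, each with at least $d+1$ elements. Accordingly we write the Fermat form as $G=G_1+\dots+G_k$ and a vector as $y=y_1+\dots+y_k$.

Let $y$ be a general point of $\widehat Y$. Since $k\ge2$ we have $G_1(y_1)\ne0$. For a vector $q_i$ in the $i$-th block, the identity
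$$
G_i(y_i+tq_i)=G_i(y_i)\qquad\text{for all }t\in\C
$$
amounts to $d$ homogeneous equations in at least $d+1$ unknowns. So it has a solution $q_i\ne0$, and this solution satisfies $G_i(q_i)=0$. Then
$$
G(t_0y+t_1q_1+\dots+t_kq_k)=t_0^d\,G(y)=0 .
$$
The vectors $y,q_1,\dots,q_k$ are independent, because $y_1$ is not a multiple of $q_1$. Thus a general point of $Y$ lies on a $k$-plane contained in $Y$, and some irreducible family of linear embeddings $\PP^k\to Y$ sweeps out $Y$.
\end{proof}

\begin{remark}
Example \ref{ex:toric} also shows that the conclusion of Theorem \ref{thm:pullback} cannot be improved when $2k-n=1$. Indeed let $\psi\colon\PP^k\to Y$ be given by forms of degree $m\ge2$. Choose independent vectors $v_{k+1},\dots,v_{n+1}\in\C^{n+2}$ whose span meets the affine cone over $\psi(\PP^k)$ only at the origin. Then
$$
\varphi=\psi(x_0,\dots,x_k)+x_{k+1}^mv_{k+1}+\dots+x_{n+1}^mv_{n+1}
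$$
defines an endomorphism $f$ of $\PP^{n+1}$, and $G(\varphi)\in(x_{k+1},\dots,x_{n+1})^m$. So $f^*Y$ is singular along a $k$-plane.
\end{remark}

Sheppard \cite[Sect.~2]{She03a} asks the following: let $X\to Y$ be a non-constant separable morphism of hypersurfaces in $\PP^{n+1}$, where $n\ge3$ and $Y$ is smooth of degree at least two. Is it the restriction of an endomorphism $f$ of $\PP^{n+1}$ such that $X=f^*Y$? In positive characteristic the answer is negative for every $Y$.

\begin{proposition}\label{prop:charp}
Let $Y=\{G=0\}\subset\PP^{n+1}$ be a smooth hypersurface of degree $d$ over an algebraically closed field of characteristic $p>0$. Then there is an endomorphism $f$ of $\PP^{n+1}$ such that $f^*Y$ is reducible and has an irreducible component $X$ for which $f|_X\colon X\to Y$ is separable. No endomorphism $f'$ extending $f|_X$ satisfies $X=f'^*Y$.
\end{proposition}

\begin{proof}
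Let $q>d$ be a power of $p$. Taking $q$-th roots of the coefficients of $G$ we obtain a form $G_0$ of degree $d$ such that $G_0^q=G(x_0^q,\dots,x_{n+1}^q)$. Set $Y_0=\{G_0=0\}$. Let $P$ be the vector space of $(n+2)$-tuples $h=(h_i)$ of forms of degree $q-d$, and let $f_h$ be the rational map given by
$$
\varphi_i=x_i^q+G_0h_i .
$$
These forms have no common zero for $h=0$, hence also for general $h$. Since $G(\varphi)\equiv G_0^q\equiv0$ modulo $G_0$, the divisor $f_h^*Y$ contains $Y_0$.

Let $U\subset(\PP^{n+1}\setminus Y_0)\times P$ be the open set of pairs $(x,h)$ such that $\varphi(x)\ne0$ and $f_h$ is \'etale at $x$. The map $U\to\PP^{n+1}\times P$, $(x,h)\mapsto(f_h(x),h)$ is \'etale, so the preimage $Z\subset U$ of $Y\times P$ is smooth over $P$. Moreover $Z$ is not empty: since $q-d\ge1$, the $1$-jets of the $\varphi_i$ at a given point $x\notin Y_0$ can be prescribed arbitrarily by the choice of $h$. Thus the image of $Z$ in $P$ is open and dense.

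So for general $h$ the map $f=f_h$ is a morphism, and it is \'etale at some point of $f^{-1}(Y)\setminus Y_0$. The component $X$ of $f^*Y$ through this point is different from $Y_0$, and $X\to Y$ is generically \'etale. We have $\deg X\le qd-d$. An endomorphism $f'$ extending $f|_X$ is again given by forms of degree $q$, so $f'^*Y$ has degree $qd$ and is not equal to $X$.
\end{proof}

In this example $f^*Y$ is singular along $X\cap Y_0$, which has dimension $n-1$. Thus Theorem \ref{thm:pullback} fails in positive characteristic, even for separable endomorphisms.

\end{document}
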